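\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\dia}{$\diamond$}

\begin{document}
\title{The Five-Root Chamber of the Haas Family, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, computer-free proof of a theorem of Dickenstein, Rojas, Rusek, and Shih: the pairs $(a,b)$ for which $x^6+ay^3-y=y^6+bx^3-x=0$ has five non-degenerate positive roots form a star convex set containing $\left(\frac{44}{31},\frac{44}{31}\right)$. The proof rests on solving a $2\times2$ linear system, factoring a quadratic, and applying Rolle's Theorem. The same argument yields a non-empty star convex set of counter-examples to Kushnirenko's Conjecture in every even degree $\geq 6$.
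\end{abstract}

\section{Introduction}
A univariate trinomial has at most two positive roots, so it is natural to guess that two bivariate trinomials have at most four non-degenerate common roots in the positive quadrant $\R^2_+$. The true maximum is five. Systems attaining it can have small degree, but their coefficients may be confined to a tiny region. In the best-known example, the shape of this region was found by a large symbolic computation.

We show that the computation can be avoided by using two ratios: $t=y/x$ for the roots and $k=b/a$ for the coefficients. For each $k$ the system becomes a single equation in $t$, and this equation depends monotonically on $k$.

\subsection{Background on Systems with Five Roots}
{\bf Kushnirenko's Conjecture} proposed the bound $\prod_i(m_i-1)$ for the number of non-degenerate positive roots of $n$ polynomials in $n$ variables having $m_1,\ldots,m_n$ terms. (A root is {\bf non-degenerate} if the Jacobian determinant is nonzero there. Such a root is isolated.) Haas \cite{haas} published a counter-example consisting of two trinomials with five positive roots. Li, Rojas, and Wang \cite{lrw} then showed that two trinomials never have more than five isolated positive roots.

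Dickenstein, Rojas, Rusek, and Shih \cite{drrs} lowered the degree of Haas' example from over $100$ to $6$, working in the {\bf Haas family}
\[ H_{(a,b,d)}:=\left(x^{2d}+ay^d-y\ ,\ y^{2d}+bx^d-x\right). \]
Their main theorem is Theorem~\ref{thm:main} below. Its original proof computes a discriminant of degree $90$, isolates the real roots of an eliminant having a factor of degree $1260$, solves $125$ sample systems, and certifies five approximate roots by Smale's Alpha Theory.

The closest later work is that of Gasull and Ma\~nosa \cite[Sec.\ 2]{gm}, who gave a simpler verification for the single system $H_{(61/43,61/43,3)}$. They trap numerically located roots with the Poincar\'e--Miranda Theorem and Sturm sequences, obtain non-degeneracy from an iterated resultant, and quote \cite{lrw} for the exact count. They do not treat $a\neq b$ or star convexity. M\"uller and Regensburger \cite{mr} refined the bound of five in terms of the exponents, and found a further small example attaining it.

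\subsection{Main Results}
Let $E_d$ be the set of $(a,b)\in\R^2$ for which $H_{(a,b,d)}$ has five or more non-degenerate roots in $\R^2_+$. This set is open, by the Implicit Function Theorem, and swapping $x$ with $y$ shows that it is invariant under $(a,b)\mapsto(b,a)$. A set is {\bf star convex} if one of its points is joined to every other by a line segment inside the set.

\begin{thm}[{\cite[Thm.\ 1.1]{drrs}}]
\label{thm:main}
The set $E_3$ is non-empty and star convex. It contains $\left(\frac{44}{31},\frac{44}{31}\right)$, and $H_{(44/31,44/31,3)}$ has exactly five roots in $\R^2_+$, each of them non-degenerate.
\end{thm}

Our contribution is the proof. We show that each ray $b=ka$ with $k\geq1$ meets $E_3$ in an interval, and that the corresponding intervals of values of $a$ shrink as $k$ grows. No result from the papers above is assumed, not even the upper bound of five.

In \cite{drrs}, $49$ more cells of counter-examples, of even degree below $106$, are reported on the basis of experiments. Changing the exponents in our proof settles every $d$.

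\begin{thm}
\label{thm:all}
The sets $E_1$ and $E_2$ are empty, and $E_d$ is non-empty and star convex for every integer $d\geq3$.
\end{thm}

\noindent
The emptiness of $E_1$ and $E_2$ already appears in \cite[Thm.\ 1.2]{drrs}. We do not revisit the other results of that paper, which concern the area and boundary of $E_3$ and the diffeotopy types of fewnomial hypersurfaces.

\begin{rem}
Several ingredients have precedents. Reduction to one variable followed by Rolle's Theorem is the method of \cite{lrw}, with a different variable. The quantities $u,v$ of Lemma~\ref{lemma:crit} are Gale dual coordinates, as in \cite{bs,mr}, and our parametrization of the degenerate roots is an instance of the Horn--Kapranov Uniformization \cite{kap}. Its logarithmic derivative is used to count cusps and vertical tangents in \cite[Sec.\ 3]{drrs}; we apply that idea to $b/a$. Univariate elimination for a symmetric system, and cusps on a critical conic, also appear in the recent work \cite{ww} on systems with five monomials. \dia
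\end{rem}

Section~\ref{sec:back} contains two lemmas. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:all} in Section~\ref{sec:all}.

\section{Background on the Haas System of Degree Six}
\label{sec:back}
Throughout this section, $d=3$, $a>0$, and $b=ka$ with $k\geq1$. From now on, ``root'' means root in $\R^2_+$.

\subsection{Reducing to One Variable}
\begin{dfn}
For $t\in(0,1)\cup(\sqrt k,\infty)$, define the positive function
\[ G_k(t):=\frac{(1-t^7)^5}{t^2\,(k-t^2)^2\,(k-t^9)^3}. \]
Solutions and critical points of $G_k$ are always taken in this domain. \dia
\end{dfn}

\begin{lemma}
\label{lemma:red}
The map $(x,y)\mapsto t=y/x$ is a bijection from the roots of $H_{(a,ka,3)}$ with $x\neq y$ to the solutions of $G_k(t)=a^5$. Such a root is degenerate iff $G_k'(t)=0$. There is exactly one root with $x=y$ if $k=1$, and none if $k>1$.
\end{lemma}

\noindent
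{\bf Proof:} Substituting $y=tx$ and dividing by $x$ gives a system that is linear in $x^5$ and $ax^2$:
\[ x^5+t^3\cdot ax^2=t,\qquad t^6\cdot x^5+k\cdot ax^2=1. \]
For $t=1$ it says that $k=1$ and $x^5+ax^2=1$, which proves the last assertion. Let $t\neq1$. If the determinant $k-t^9$ vanishes then the system is inconsistent, since it would give $t^7=1$. Otherwise it is equivalent to
\[ x^5=P(t):=\frac{t(k-t^2)}{k-t^9},\qquad ax^2=Q(t):=\frac{1-t^7}{k-t^9}. \]
Both $P$ and $Q$ are positive iff $t<1$ or $t>\sqrt k$. For such $t$, there is a solution $x>0$ iff $a^5=Q^5/P^2=G_k(t)$, and it is then unique.

We have only changed coordinates and multiplied the system by invertible matrices, so degeneracy is unaffected. At a root, the Jacobian determinant of $(x^5-P,\,ax^2-Q)$ with respect to $(x,t)$ is
\[ \frac{2QP'-5PQ'}{x}=-\frac{PQ}{x}\cdot\frac{G_k'}{G_k}, \]
which vanishes iff $G'_k(t)=0$. \qed

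\subsection{Counting Critical Points}
\begin{lemma}
\label{lemma:crit}
The function $G_k$ has at most two critical points in $(0,1)$ and at most one in $(\sqrt k,\infty)$. For $k=1$, the root with $x=y$ is non-degenerate unless $a^5=\frac{7^5}{2^2\,9^3}=\frac{16807}{2916}$.
\end{lemma}

\noindent
{\bf Proof:} At a root, put $u:=ay^2$ and $v:=bx^2$. Then $1-u=x^6/y$ and $1-v=y^6/x$, so $u,v\in(0,1)$ and
\[ t^7=\frac{1-v}{1-u},\qquad k=t^2\,\frac vu. \]
The Jacobian determinant of $H_{(a,b,3)}$ is $36x^5y^5-(3u-1)(3v-1)$, and $x^5y^5=(1-u)(1-v)$. So at a degenerate root, the numbers $\frac{3u-1}{1-u}$ and $\frac{3v-1}{1-v}$ have product $36$. Both exceed $-1$, so they equal $6\lambda$ and $6/\lambda$ for some $\lambda>0$. Hence $u=\frac{1+6\lambda}{3(1+2\lambda)}$, $v=\frac{\lambda+6}{3(\lambda+2)}$, and
\[ t^7=\frac{\lambda(1+2\lambda)}{\lambda+2},\qquad
k^7=K(\lambda):=\lambda^2\left(\frac{\lambda+6}{1+6\lambda}\right)^{7}\left(\frac{1+2\lambda}{\lambda+2}\right)^{9}. \]
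In particular, $\lambda$ determines $t$, and $t-1$ has the same sign as $\lambda-1$.

By Lemma~\ref{lemma:red}, each critical point $t$ of $G_k$ comes from a degenerate root, with $a=G_k(t)^{1/5}$. It therefore suffices to count the solutions of $K(\lambda)=k^7$ on each side of $1$. With $\sigma:=\lambda+1/\lambda\geq2$, we have
\[ \frac{\lambda K'(\lambda)}{K(\lambda)}=2-\frac{245}{6\sigma+37}+\frac{27}{2\sigma+5}
=\frac{24(\sigma-2)(\sigma-3)}{(6\sigma+37)(2\sigma+5)}. \]
Thus on $(0,1)$, $K$ increases and then decreases, so it takes each value at most twice. On $(1,\infty)$, $K$ decreases from $K(1)=1$ and then increases, so it takes each value $k^7\geq1$ at most once.

Finally, a degenerate root with $t=1$ has $\lambda=1$. Then $ax^2=u=\frac79$ and $x^5=1-u=\frac29$, so $a^5=\left(\frac79\right)^5\big/\left(\frac29\right)^2$. \qed

\section{The Proof of Theorem~\ref{thm:main}}
\label{sec:main}
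Suppose first that $a\leq0$. The first equation of $H_{(a,b,3)}$ makes $x=(y-ay^3)^{1/6}$ an increasing function of $y$, and the second reads
\[ b=x^{-2}-\left(y^{-11}-ay^{-9}\right)^{-1/2}. \]
The right-hand side is strictly decreasing in $y$, so there is at most one root. By symmetry, $E_3\subseteq\R^2_+$, and we need only study the points $(a,ka)$ with $a>0$ and $k\geq1$.

\medskip
\noindent
\fbox{Step (1): The Diagonal.} The formula for $G_1$ gives
\[ G_1(1/t)=G_1(t),\qquad \lim_{t\to0}G_1(t)=\infty,\qquad \lim_{t\to1}G_1(t)=\frac{7^5}{2^2\,9^3}=\frac{16807}{2916}. \]
The only numerical estimate we need is
\begin{equation}
\label{eq:num}
G_1\!\left(\tfrac34\right)<\left(\tfrac{44}{31}\right)^5<\tfrac{16807}{2916}.
\end{equation}
Indeed, $\left(\frac{44}{31}\right)^5=\frac{164916224}{28629151}=5.7604\ldots$ and $\frac{16807}{2916}=5.7637\ldots$, while
\[ G_1\!\left(\tfrac34\right)<\frac{(13/15)^5}{(21/64)^2\,(0.9249)^3}<\frac{0.489}{0.085}<5.76. \]

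So $G_1$ attains a minimum on $(0,1)$, at a point $\tau$. By Lemma~\ref{lemma:crit}, $1/\tau$ is the only critical point in $(1,\infty)$, and hence $\tau$ is the only one in $(0,1)$. Thus $G_1$ decreases strictly on $(0,\tau]$ and increases strictly on $[\tau,1)$. It follows that $G_1(t)=a^5$ has at most four solutions, and has four iff
\begin{equation}
\label{eq:diag}
G_1(\tau)<a^5<\tfrac{16807}{2916}.
\end{equation}
In that case none of the four is critical, and the root with $x=y$ is non-degenerate by Lemma~\ref{lemma:crit}. So by Lemma~\ref{lemma:red}, $(a,a)\in E_3$ iff \eqref{eq:diag} holds, and there are then exactly five roots, all non-degenerate. By \eqref{eq:num}, this applies to $a=\frac{44}{31}$. Only star convexity remains to be proved.

\medskip
\noindent
\fbox{Step (2): The Other Rays.} For $k>1$, the function $G_k$ tends to $\infty$ at $0$, $\sqrt k$, and $\infty$, and tends to $0$ at $1$. So for all $k\geq1$ we may define
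\[ m(k):=\min_{t>\sqrt k}G_k(t),\qquad M(k):=\sup_{\tau\leq t<1}G_k(t), \]
and the supremum is attained when $k>1$. Raising $k$ increases both $|k-t^2|$ and $|k-t^9|$ if $t<1$, and decreases both as long as $t>\sqrt k$. Therefore {\bf $m$ is strictly increasing and $M$ is strictly decreasing}. We claim that
\begin{equation}
\label{eq:ray}
(a,ka)\in E_3\iff m(k)<a^5<M(k).
\end{equation}

For $k=1$ this is \eqref{eq:diag}, so let $k>1$. By Lemma~\ref{lemma:crit} and Rolle's Theorem, $G_k(t)=a^5$ has at most three solutions in $(0,1)$. In $(\sqrt k,\infty)$ it has exactly two if $a^5>m(k)$, and at most one otherwise. So both sides of \eqref{eq:ray} fail unless $a^5>m(k)$, which we now assume.

On $(0,\tau]$, the function
\[ G_k(t)=G_1(t)\left(\frac{1-t^2}{k-t^2}\right)^2\left(\frac{1-t^9}{k-t^9}\right)^3 \]
is a product of positive decreasing functions, and $G_k(\tau)<G_1(\tau)=m(1)<m(k)<a^5$. So there is exactly one solution in $(0,\tau]$, and $G_k$ is below $a^5$ at both ends of $(\tau,1)$.

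If $a^5\geq M(k)$, any solution in $(\tau,1)$ is a local maximum of $G_k$, so there are at most three non-degenerate roots. If $a^5<M(k)$, there are two solutions in $(\tau,1)$, and thus five in all. Rolle's Theorem then places all three critical points permitted by Lemma~\ref{lemma:crit} strictly between consecutive solutions, so all five roots are non-degenerate. This proves \eqref{eq:ray}.

\medskip
\noindent
\fbox{Step (3): Star Convexity.} Let $S:=\{k\geq1\;|\;m(k)<M(k)\}$. This set contains $1$, and by \eqref{eq:ray} and the openness of $E_3$ it has no largest element. The compact intervals $[m(k),M(k)]$ with $k\in S$ are nested, so they have a common point $c^5$, with $c>0$. Each of them contains a later one in its interior, so in fact $m(k)<c^5<M(k)$ for all $k\in S$.

Now let $(a,ka)\in E_3$ with $k\geq1$. Any point of the segment from $(c,c)$ to $(a,ka)$ has the form $(\tilde a,\tilde k\tilde a)$, with $\tilde a$ between $c$ and $a$ and $1\leq \tilde k\leq k$. Hence
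\[ m(\tilde k)\leq m(k)<\tilde a^5<M(k)\leq M(\tilde k), \]
and the segment lies in $E_3$ by \eqref{eq:ray}. By symmetry, the same holds for the points of $E_3$ with $b<a$. So $E_3$ is star convex about $(c,c)$. \qed

\section{The Proof of Theorem~\ref{thm:all}}
\label{sec:all}
Two quadratics have at most four isolated common roots, so $E_1$ is empty. Let $d\geq2$. We record the formulas that replace those of Sections \ref{sec:back} and \ref{sec:main}.

For $a\leq0$, we have $x=(y-ay^d)^{1/(2d)}$, and $b=x^{1-d}-(y^{1-4d}-ay^{-3d})^{-1/2}$ is again strictly decreasing in $y$. So $E_d\subseteq\R^2_+$. For $a>0$ and $b=ka$ with $k\geq1$, the linear system of Lemma~\ref{lemma:red} now gives
\[ x^{2d-1}=\frac{t(k-t^{d-1})}{k-t^{3d}},\qquad ax^{d-1}=\frac{1-t^{2d+1}}{k-t^{3d}}. \]
That lemma thus holds with $a^{2d-1}$ in place of $a^5$, with $k^{1/(d-1)}$ in place of $\sqrt k$, and with
\[ G_k(t):=\frac{(1-t^{2d+1})^{2d-1}}{t^{d-1}\,(k-t^{d-1})^{d-1}\,(k-t^{3d})^{d}}. \]

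In Lemma~\ref{lemma:crit}, take $u:=ay^{d-1}$ and $v:=bx^{d-1}$. The Jacobian determinant becomes $4d^2(1-u)(1-v)-(du-1)(dv-1)$. A degenerate root therefore has $u=\frac{1+2d\lambda}{d(1+2\lambda)}$ and $v=\frac{\lambda+2d}{d(\lambda+2)}$ for some $\lambda>0$, so that
\[ t^{2d+1}=\frac{\lambda(1+2\lambda)}{\lambda+2},\qquad
k^{2d+1}=K(\lambda):=\lambda^{d-1}\left(\frac{\lambda+2d}{1+2d\lambda}\right)^{2d+1}\left(\frac{1+2\lambda}{\lambda+2}\right)^{3d}, \]
\[ \frac{\lambda K'(\lambda)}{K(\lambda)}=d-1-\frac{(2d+1)(4d^2-1)}{2d\sigma+4d^2+1}+\frac{9d}{2\sigma+5}
=\frac{4d(d-1)(\sigma-2)\bigl(\sigma-(2d-3)\bigr)}{(2d\sigma+4d^2+1)(2\sigma+5)}. \]
If $d=2$ then $K$ is strictly increasing and $K(1)=1$. So $G_k$ has at most one critical point when $k>1$, and none when $k=1$. There are then at most three roots, and $E_2$ is empty.

If $d\geq3$ then $2d-3>2$, so Lemma~\ref{lemma:crit} holds with $\frac{16807}{2916}$ replaced by $\mu:=\frac{(2d+1)^{2d-1}}{(d-1)^{d-1}(3d)^d}$. Moreover,
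\[ G_1(e^{2\theta})=\frac{\sinh^{2d-1}((2d+1)\theta)}{\sinh^{d-1}((d-1)\theta)\,\sinh^{d}(3d\theta)}
=\mu\left(1-\frac{d(d-1)(2d-5)}{6}\,\theta^2+O(\theta^4)\right). \]
So $G_1(1/t)=G_1(t)$, and $G_1$ takes values below its limit $\mu$ at $t=1$. This replaces \eqref{eq:num} in Step (1), and shows that $(a,a)\in E_d$ exactly on the non-empty interval $G_1(\tau)<a^{2d-1}<\mu$.

Finally, Steps (2) and (3) use only three further properties of $G_k$: its limits at the ends of its domain, its monotonicity in $k$, and the fact that $G_k/G_1$ decreases on $(0,1)$ for $k>1$. All three can be read off from the new formula, noting that $G_k(t)\sim t^{d-1}$ as $t\to\infty$. So those steps apply unchanged, and $E_d$ is star convex. \qed

\end{document}
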